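\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{introtheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cR{\mathcal{R}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\def\ph{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\size}{size}

\title{Integrality of Mahler series:\\ a Fatou lemma and an algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
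We prove that one can decide whether a power series solution of a linear Mahler equation, in any number of variables, has integer coefficients. In one variable, we compute all the integral solutions in deterministic polynomial time. The proof rests on an analogue of Fatou's lemma, and it also gives the exact $p$-adic growth of the coefficients.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\bigskip
\noindent\hrulefill
\bigskip

Let $k\geq2$ and $m\geq1$ be integers and let $z=(z_1,\dots,z_m)$. We write $\ph$ for the substitution $f(z)\mapsto f(z_1^k,\dots,z_m^k)$. A series $f=\sum f_\gamma z^\gamma\in\Q[[z]]$ is a \emph{Mahler series} if it satisfies an equation
\begin{equation}\label{eq:mahler}
a_0f+a_1\ph(f)+\dots+a_d\ph^d(f)=0,\qquad a_i\in\Z[z],\quad a_0a_d\neq0.
\end{equation}
For a prime $p$, we denote by $\D_p$ the open $p$-adic unit polydisc and by $\|\cdot\|_p$ the Gauss norm on $\Q(z)$. The norm of a matrix is the largest norm of its entries.

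When a series is specified by a functional equation, one of the first arithmetic questions is whether its coefficients are integers. For rational series, the answer is Fatou's lemma \cite{fatou}: the coefficients are integers exactly when the series is a quotient of two integer polynomials, the denominator having constant term $1$. For linear differential equations no algorithm is known. Ap\'ery's numbers show that a recurrence may produce integers although it calls for a division at every step \cite{zagier}. Mahler equations govern automatic sequences, divide-and-conquer recurrences and partitions into powers of $k$. One can compute their polynomial, rational and Puiseux solutions \cite{cddm}, their first-order factors \cite{cddm2} and a full basis of generalized solutions \cite{fp}. To our knowledge, however, the decidability of integrality has remained open, even for $m=1$. We settle this question.

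\begin{introtheo}\label{th:algo}
One can decide whether a Mahler series has integer coefficients. When $m=1$, one can do so, and compute a basis of the solutions of \eqref{eq:mahler} in $\Z[[z]]$, in deterministic polynomial time.
\end{introtheo}

The inputs and outputs are specified in \S\ref{ss:repr}. For $m=1$ the running time is polynomial in the order $d$, and not merely in $k^d$. For $m\geq2$ we prove no complexity bound. The archimedean counterpart of the question, whether the coefficients are bounded in $\R$, is undecidable \cite{ks}.

\medskip

Theorem \ref{th:algo} was known for the \emph{regular} series of Allouche and Shallit \cite{as}, provided that they are given by a weighted automaton. In that case integrality amounts to the existence of a stable lattice \cite{br}, and it can be tested in polynomial time \cite{bcsw}. In one variable, Dumas \cite{dumas} showed that every Mahler series is the quotient of a regular series by an infinite product. But the two terms of this quotient may have unbounded denominators which cancel. Our main theoretical result says that such a cancellation can always be avoided.

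\begin{introtheo}[Fatou lemma for Mahler series]\label{th:fatou}
Let $f\in\Z[[z]]$ be a Mahler series.
\begin{enumerate}[(1)]
\item There is $P\in\Z[z]$ with $P(0)=1$ such that $f\cdot\prod_{n\geq0}\ph^n(P)$ is regular.
\item If $m=1$, then $f$ satisfies an equation \eqref{eq:mahler} in which the lowest nonzero coefficient of $a_0$ is $1$.
\end{enumerate}
\end{introtheo}

By (2), an integral Mahler series in one variable always obeys a recurrence without division. The same method measures how far an arbitrary Mahler series is from being integral.

\begin{introtheo}\label{th:growth}
Let $f\neq0$ be a Mahler series, let \eqref{eq:mahler} be an equation of minimal order for $f$, and let $p$ be a prime. Put
\[
\mu_p(N)=\max_{\gamma\in[0,N)^m}|f_\gamma|_p,\qquad
\lambda_p=\max_{1\leq i\leq d}\|a_i/a_0\|_p^{1/i}.
\]
\begin{enumerate}[(1)]
\item If $f$ converges on $\D_p$, then $\mu_p(N)\asymp N^{\log_k\lambda_p}$.
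\item If $m=1$ and $f$ has $p$-adic radius of convergence $\rho<1$, then $\rho\in p^\Q$ and $\mu_p(N)\asymp\rho^{-N}$.
\end{enumerate}
\end{introtheo}

\noindent Here $\asymp$ means that the ratio stays between two positive constants for large $N$. Assertion (1) parallels the relation between logarithmic growth and Frobenius slopes for $p$-adic differential equations \cite{ct}.

The closest earlier work is the height gap theorem of Adamczewski, Bell and Smertnig \cite{abs}, which sorts Mahler series in one variable into five decidable classes according to the growth of the Weil height of their coefficients. These classes do not detect integrality. For instance, $\prod_n(1-2z^{2^n})^{-1}$ and $\prod_n(1-\frac12z^{2^n})^{-1}$ lie in the same one. We owe to \cite{abs} the idea of using transcendence at finite places to exclude the cancellation of poles. In fact the case $m=1$ of Theorem \ref{th:fatou}(1) can be deduced from their results on Mahler denominators together with Dumas's theorem. We need a quantitative form of this case for the algorithm. For $m\geq2$ the poles are hypersurfaces, which may pass through the origin and may be periodic, and further arguments are required.

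\medskip

Section \ref{s:theory} bounds the poles that appear when Cartier operators are iterated, and derives Theorems \ref{th:fatou} and \ref{th:growth}. The transcendence statement that we use is proved there in full. Section \ref{s:algo} proves Theorem \ref{th:algo}.

\section{Mahler systems: background and new results}\label{s:theory}

We put $F=\Q(z)$ and $\hat F=\Frac\Q[[z]]$. The degree of a rational function is the total degree of its numerator minus that of its denominator. The degree of a matrix is the largest degree of its entries, and its valuation is the smallest valuation of its entries.

\subsection{Some objects attached to a Mahler equation}

\subsubsection{Cartier operators and reduced systems}\label{sss:cartier}

For each $n\geq0$, every $g\in\hat F$ has a unique expression
\[
g=\sum_j z^j\,\ph^n(\Lambda_{n,j}\,g),\qquad j\in\{0,\dots,k^n-1\}^m .
\]
On power series, $\Lambda_{n,j}(\sum g_\gamma z^\gamma)=\sum g_{k^n\gamma+j}z^\gamma$. The $\Lambda_{n,j}$ are the $n$-fold composites of the \emph{Cartier operators} $\Lambda_j=\Lambda_{1,j}$. They preserve $F$ and satisfy $\Lambda_{n,j}(g\,\ph^n(g'))=\Lambda_{n,j}(g)\,g'$. Applying them to a linear relation, we see that \emph{$\ph$ preserves linear independence over $F$}.

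\begin{deftn}
A \emph{reduced system} is a pair $(Y,A)$, where $Y\in\Q[[z]]^d$ is a column whose entries are linearly independent over $F$, and $A\in M_d(F)$ satisfies $Y=A\,\ph(Y)$.
\end{deftn}

The matrix $A$ is then invertible, since a row killing $A$ would kill $Y$. We write $A_n=A\,\ph(A)\cdots\ph^{n-1}(A)$, and use the same notation for other square matrices. For a row $u\in F^d$ we have
\begin{equation}\label{eq:iterates}
\Lambda_{n,j}(uY)=\Lambda_{n,j}(uA_n)\,Y.
\end{equation}
We call the rows $\Lambda_{n,j}(uA_n)$ the \emph{iterates} of $u$. They are obtained from $u$ by repeatedly applying the $\Q$-linear maps $\psi_j:u\mapsto\Lambda_j(uA)$.

If \eqref{eq:mahler} has minimal order for $f\neq0$, then $f,\dots,\ph^{d-1}(f)$ are independent over $F$. Indeed,a shorter relation would give a shorter equation, after applying Cartier operators if $f$ itself did not occur in it. These series form the \emph{companion system} of $f$. The first row of its matrix is $-(a_1,\dots,a_d)/a_0$, and its row of index $i+1$ is the standard basis vector $e_i$.

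\subsubsection{Regular series}

A series $g\in\Q[[z]]$ is \emph{regular} if the $\Lambda_{n,j}g$ span a finite-dimensional $\Q$-vector space. In this case $g_j=(\Lambda_{n,j}g)(0)$ is computed by a product of $n$ matrices taken from a finite set. Hence $|g_j|_p$ grows at most polynomially, and $g$ converges on every $\D_p$. The first assertion of the next lemma is due to Becker \cite{becker}.

\begin{lemma}\label{lem:becker}
Let $G\in\Q[[z]]^r$ satisfy $G=B\,\ph(G)$, where $B$ is a polynomial matrix. Let $D\geq\deg B$, and let $V$ be the space of polynomial rows of degree at most $D$.
\begin{enumerate}[(1)]
\item The maps $u\mapsto\Lambda_j(uB)$ preserve $V$, and $uG$ is regular for every $u\in V$.
\item The space $V_0=\{u\in V:uG=0\}$ is the largest subspace of $V$ which is stable under these maps and on which $u\mapsto u(0)G(0)$ vanishes.
\item If $\det B\neq0$, then $V_0$ spans $\{u\in F^r:uG=0\}$ over $F$.
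\end{enumerate}
\end{lemma}

\begin{proof}
We have $\deg\Lambda_j(uB)\leq(\deg u+D)/k$ and $\Lambda_j(uG)=\Lambda_j(uB)G$. This gives (1) and (2). For (3), take a polynomial basis $u_1,\dots,u_s$ of the space of relations. For large $n$, all the rows $\Lambda_{n,j}(u_iB_n)$ lie in $V_0$. So the $s$ independent rows $u_iB_n$ lie in the $F$-span of $\ph^n(V_0)$, and the $F$-span of $V_0$ has dimension at least $s$.
\end{proof}

We shall use Dumas's theorem in the following form.

\begin{lemma}\label{lem:dumas}
Let $m=1$. Consider the system $aY=B\,\ph(Y)$, where $B\in M_d(\Q[z])$ and $a=z^\nu\tilde a$ with $\tilde a\in1+z\Q[z]$. Let $T\in\Q[z]^d$ have degree at most $\nu$. There is a solution $Y=T+z^{\nu+1}Z$ with $Z\in\Q[[z]]^d$ if and only if
\[
C=z^{-2\nu-1}\bigl(B\,\ph(T)-aT\bigr)
\]
is polynomial, and this solution is unique. With $\eta=\prod_{n\geq0}\ph^n(\tilde a)$ and $e=k(\nu+1)-2\nu-1$, the column $G=\eta\binom Z1$ satisfies
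\[
G=B^+\ph(G),\qquad B^+=\begin{pmatrix}z^eB&C\\0&\tilde a\end{pmatrix}.
\]
In particular, $\eta$ and the entries of $\eta Y$ are regular.
\end{lemma}

\begin{proof}
The system is equivalent to
\begin{equation}\label{eq:rec}
\tilde aZ=z^eB\,\ph(Z)+C .
\end{equation}
A power series solution can exist only if $C$ has no pole at $0$. If $C$ has none, then \eqref{eq:rec} determines the coefficients of $Z$ one after the other, because $e\geq1$. The equation for $G$ follows from $\eta=\tilde a\,\ph(\eta)$.
\end{proof}

\subsubsection{Divisors of the torus}

By a \emph{divisor} we mean a nonconstant irreducible element $Q$ of $\Z[z]$, taken up to sign, which is not one of the variables. We write $v_Q$ for its valuation. The map $z\mapsto z^k$ is a finite \'etale cover of the torus $\mathbb G_m^m$ by itself. So $Q$ has an image $Q^{(n)}$ under the $n$-th iterate of this map, and
\[
v_Q\circ\ph^n=v_{Q^{(n)}}.
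\]
Since $Q$ divides $\ph^n(Q^{(n)})$ in $\Z[z]$, the integer $Q(0)$ divides $Q^{(n)}(0)$. We say that $Q$ is \emph{wandering} if the $Q^{(n)}$ are pairwise distinct, and \emph{periodic} if $Q^{(n)}=Q$ for some $n\geq1$.

\begin{lemma}\label{lem:poles}
For $r\in F$ we have
\[
v_Q(\Lambda_{n,j}r)\geq\min_{Q'^{(n)}=Q}v_{Q'}(r),\qquad
v_{z_i}(\Lambda_jr)\geq\frac{v_{z_i}(r)-k+1}k,\qquad
\deg\Lambda_jr\leq\frac{\deg r}k,
\]
and $\|r\|_p=\max_j\|\Lambda_{n,j}r\|_p$.
\end{lemma}

\begin{proof}
We have $z^j\ph^n(\Lambda_{n,j}r)=k^{-nm}\sum_\zeta\zeta^{-j}r(\zeta z)$, where $\zeta$ runs over the $k^n$-torsion of the torus. The substitution $z\mapsto\zeta z$ preserves the degree and each $v_{z_i}$, and it permutes the geometric components of the preimage of $Q$. The three inequalities follow. For the last formula, write $r=s/\ph^n(t)$ with $s$ and $t$ polynomials, so that $\Lambda_{n,j}r=\Lambda_{n,j}(s)/t$.
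\end{proof}

The description of periodic divisors is classical; we recall the argument. We write $\Phi_c$ for the $c$-th cyclotomic polynomial.

\begin{lemma}\label{lem:cosets}
A periodic divisor $Q$ is equal, up to a monomial, to $\Phi_c(z^\ell)$ with $\ell\in\Z^m$ primitive and $c$ prime to $k$. In particular $Q^{(1)}=Q$. If $Q(0)\neq\pm1$, then $\ell$ has a positive entry and a negative entry.
\end{lemma}

\begin{proof}
Let $X$ be a geometric component of $Q$, and let $H$ be its stabilizer in the torus. There are arbitrarily large powers $q$ of $k$ such that $z\mapsto z^q$ maps $X$ onto itself. The preimage of $X$ is then reduced of degree $q\deg X$, and it consists of $q^m/|H[q]|$ translates of $X$. Thus $|H[q]|=q^{m-1}$, which forces $\dim H=m-1$. So $X$ is a coset $\{z^\ell=\zeta\}$ with $\zeta^q=\zeta$. If the entries of $\ell$ do not take both signs, we may assume them nonnegative, and then $Q(0)=\pm\Phi_c(0)=\pm1$.
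\end{proof}

\subsection{Regularity of convergent Mahler series}\label{ss:reg}

Let $S$ be a nonempty set of primes. A divisor $Q$ is \emph{$S$-small} if some $p\in S$ divides $Q(0)$; this includes the case $Q(0)=0$. The images of an $S$-small divisor are $S$-small. By Lemma \ref{lem:cosets}, every $S$-small divisor is wandering when $m=1$.

\begin{deftn}
A reduced system $(Y,A)$ is \emph{$S$-prepared} if $Y$ converges $p$-adically near $0$ for every $p\in S$, and every divisor along which $A$ has a pole is $S$-small.
\end{deftn}

The second condition is easy to arrange. Put
\begin{equation}\label{eq:prepare}
P=\prod_Q\bigl(Q/Q(0)\bigr)^{-v_Q(A)},\qquad h=\prod_{n\geq0}\ph^n(P),
\end{equation}
where $Q$ runs over the polar divisors of $A$ that are not $S$-small. Then $(hY,PA)$ is a reduced system satisfying the second condition. For every $p\in S$ we have $\|P\|_p=1$, and $h$ is a unit of $\Z_{(p)}[[z]]$.

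\begin{theo}\label{th:reg}
Let $(Y,A)$ be $S$-prepared, and let $u$ be a polynomial row such that $uY$ converges on $\D_p$ for every $p\in S$. Then the iterates of $u$ span a finite-dimensional $\Q$-vector space, so that $uY$ is regular.

More precisely, let $b\in\Z[z]$ be nonzero and such that $bA$ and $bA^{-1}$ have entries in $\Z[z]$. Let $\delta\geq1$ be an integer bounding the degrees of $b$, $bA$ and $u$. Then every iterate $u'$ of $u$ has the following properties:
\begin{enumerate}[(a)]
\item $\deg u'\leq\delta$, and $v_{z_i}(u')\geq-\delta$ for all $i$;
\item every polar divisor $Q$ of $u'$ has the form $Q_0^{(i)}$, where $i\geq1$ and $Q_0$ is an $S$-small factor of $b$;
\item if such a $Q$ is wandering, then $v_Q(u')\geq-\delta$, and $Q^{(l)}$ divides $b$ for some $l\geq0$.
\end{enumerate}
\end{theo}

Wandering and periodic divisors call for different methods. They are treated in the two lemmas below, whose proofs are postponed to \S\ref{sss:wandering} and \S\ref{sss:periodic}.

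\begin{lemma}\label{lem:wandering}
Let $(Y,A)$ be a reduced system such that $Y$ converges $p$-adically near $0$. Let $Q$ be a wandering divisor with $p\mid Q(0)$. If $u\in F^d$ and $uY$ is a power series converging on $\D_p$, then $v_Q(uA_n)\geq0$ for all large $n$.
\end{lemma}

\begin{lemma}\label{lem:periodic}
Let $(Y,A)$ be a reduced system, and let $Q$ be a periodic divisor with $Q(0)\neq\pm1$. Then the sequence $v_Q(A_n)$ is bounded below.
\end{lemma}

Let us first derive Theorem \ref{th:reg} from them. Property (a) holds for $u$, and Lemma \ref{lem:poles} shows that it is preserved by the $\psi_j$. By the same lemma, a polar divisor of $\Lambda_{n,j}(uA_n)$ is $Q'^{(n)}$ for some polar divisor $Q'$ of $A_n$. Then $Q'^{(l)}$ is a polar divisor of $A$ for some $l<n$, which gives (b).

Let $Q$ be a wandering polar divisor of $u'$. It is $S$-small by (b), and $u'Y$ converges on $\D_p$ for $p\in S$ by \eqref{eq:iterates}. Lemma \ref{lem:wandering} gives $v_Q(u'A_n)\geq0$ for some $n$. Hence
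\[
v_Q(u')\geq v_Q(A_n^{-1})\geq-\sum_{l<n}v_{Q^{(l)}}(b).
\]
As the $Q^{(l)}$ are distinct, the sum is at most $\deg b$. This proves (c).

By (b) and (c), the polar divisors of all the iterates lie in one finite set. It remains to bound the order of the poles along a member $Q$ of this set which is not wandering. Its orbit ends in a periodic divisor $Q_\infty$, which is $S$-small and fixed. Let $Q'^{(n)}=Q$, and let $l$ be minimal with $Q'^{(l)}=Q_\infty$. The divisors $Q',\dots,Q'^{(l-1)}$ are distinct, so $v_{Q'}(A_i)\geq-\delta$ for $i\leq l$. If $n>l$, the identity $A_n=A_l\,\ph^l(A_{n-l})$ gives
\[
v_{Q'}(A_n)\geq-\delta+v_{Q_\infty}(A_{n-l}).
\]
Lemmas \ref{lem:periodic} and \ref{lem:poles} now bound $v_Q(\Lambda_{n,j}(uA_n))$ below, uniformly in $n$ and $j$. So the iterates have a common denominator and bounded degree, and the theorem follows.

\subsubsection{Proof of Lemma \ref{lem:wandering}}\label{sss:wandering}

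The lemma is a version along a hypersurface of the lifting theorems of Mahler's method \cite{nishioka,philippon,af17}. As in the work of Adamczewski and Faverjon \cite{af23,afmulti}, the auxiliary function is constructed modulo the algebraic relations that hold along an orbit. We run the argument at a generic point of the hypersurface, and so we first need a Liouville inequality at such a point.

For a nonzero polynomial $H\in\Z[z]$, let $\size(H)$ be the maximum of $1$, of $\deg H$, and of the logarithm of the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem:liouville}
Let $Q$ be a divisor with $p\mid Q(0)$. There are a complete extension $\Omega$ of $\Q_p$, a zero $\alpha\in\Omega^m$ of $Q$ with $|\alpha|:=\max|\alpha_i|<1$, and a constant $c_1$, such that
\[
|H(\alpha)|\geq\exp(-c_1\size(H))\qquad\text{for every $H\in\Z[z]$ not divisible by $Q$.}
\]
\end{lemma}

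\begin{proof}
Take $N>\deg Q$ and apply the automorphism $z_i\mapsto z_i+z_m^{N^i}$ $(i<m)$ of $\Z[z]$. It preserves the open unit polydisc and multiplies sizes by a bounded factor. We may therefore assume that $Q(0,\dots,0,z_m)$ is nonzero modulo $p$.

Choose $\Omega$ algebraically closed, containing units $\xi_1,\dots,\xi_{m-1}$ whose residues are algebraically independent. The reduction of the polynomial $Q(p\xi,z_m)$ is nonzero and has no constant term. So this polynomial has a root $\alpha_m$ with $|\alpha_m|<1$. Put $\alpha=(p\xi,\alpha_m)$.

If $Q\nmid H$, the resultant $H^*=\Res_{z_m}(H,Q)$ is a nonzero element of $\Z[z_1,\dots,z_{m-1}]$. It has size $O(\size(H))$ and lies in the ideal $(H,Q)$ of $\Z[z]$. Therefore
\[
|H(\alpha)|\geq|H^*(p\xi)|\geq p^{-\deg H^*}\|H^*\|_p\geq p^{-\deg H^*}\exp(-\size(H^*)).\qedhere
\]
\end{proof}

The next fact is standard in one variable (see \cite{nishioka,af17}).

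\begin{lemma}\label{lem:regular}
If $(Y,A)$ is a reduced system, then $F$ is algebraically closed in $E=F(Y_1,\dots,Y_d)$.
\end{lemma}

\begin{proof}
The algebraic closure $F'$ of $F$ in $E$ is finite over $F$. It is stable under $\ph$, because $E$ is. Since $\ph$ preserves linear independence, it induces an isomorphism $F\otimes_{\ph,F}F'\simeq F'$. Hence a divisor $Q$ ramifies in $F'$ if and only if $Q^{(1)}$ does. The product $\Delta$ of the ramified divisors thus satisfies $\ph(\Delta)=\pm\Delta$, and so it is constant.

By purity of the branch locus, $F'$ defines an \'etale cover of the torus. Consequently $\bar\Q F'$ is generated over $\bar\Q(z)$ by roots of monomials. But a root of a monomial which lies in $\Frac\bar\Q[[z]]$ is a constant multiple of a monomial, as the valuations $v_{z_i}$ show. Hence $F'\subset\bar\Q(z)\cap\hat F=F$.
\end{proof}

We turn to Lemma \ref{lem:wandering} itself. Take $\alpha$ as in Lemma \ref{lem:liouville} and put $\alpha^{(n)}=\alpha^{k^n}$. A polynomial $H\in\Q[z]$ vanishes at $\alpha^{(n)}$ if and only if $Q^{(n)}$ divides $H$. If $H\neq0$, this happens for only finitely many $n$.

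Choose $b\neq0$ in $\Z[z]$ such that $B=bA$ and $bA^{-1}$ have entries in $\Z[z]$. Fix a closed polydisc around $0$ on which $Y$ converges. Let $n_0$ be any integer such that, for all $n\geq n_0$, the point $\alpha^{(n)}$ lies in this polydisc and $b(\alpha^{(n)})\neq0$. We assume that $v_Q(uA_{n_0})<0$ and derive a contradiction.

\paragraph{Linear relations along the orbit.}
Write $uA_{n_0}=s/q$, where $s\in\Z[z]^d$, $q\in\Z[z]$, $Q\mid q$ and $v_Q(s)=0$. Evaluating the identity $q\cdot uY=s\,\ph^{n_0}(Y)$ at $\alpha$ gives $s(\alpha)Y(\alpha^{(n_0)})=0$. For $n\geq n_0$, put
\[
s_n=s\,\ph^{n_0}(B)\cdots\ph^{n-1}(B),\qquad \tau_n=s_n(\alpha).
\]
We have $bY=B\,\ph(Y)$, and the matrices $B(\alpha^{(n)})$ are invertible. By induction,
\begin{equation}\label{eq:relations}
\tau_n\neq0,\qquad|\tau_n|\leq1,\qquad\tau_nY(\alpha^{(n)})=0 .
\end{equation}
Moreover, the entries of $s_n$ have size at most $c_2k^n$, for a constant $c_2\geq1$.

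\paragraph{The ring of the orbit.}
Fix a nonprincipal ultrafilter on the integers $n\geq n_0$; ``for most $n$'' refers to it. Let $t=(t_1,\dots,t_d)$ be new variables, and grade $\Q[z,t]$ by the degree in $t$. The homogeneous polynomials that vanish at $(\alpha^{(n)},\tau_n)$ for most $n$ are the homogeneous elements of a homogeneous prime ideal $\p$. We have $\p\cap\Q[z]=0$, and some $t_i$ is not in $\p$.

Put $\cR=\Q[z,t]/\p=\bigoplus_e\cR_e$. Each $\cR_e$ is a finitely generated $\Q[z]$-module, of rank $r_e\geq1$. For large $e$, the rank $r_e$ is a polynomial in $e$. Hence $(r_e-r_{e-1})/r_e$ tends to $0$.

Let $\Theta=\sum t_iY_i$. By Lemma \ref{lem:regular}, the extension $E/F$ is regular, so $\cR\otimes_{\Q[z]}E$ is a domain. The element $\Theta$ is nonzero in this domain, because the $Y_i$ are independent over $F$. Multiplication by $\Theta$ is thus injective, and it remains so after extending scalars from $E$ to $\hat F$. The $\Q[[z]]$-module
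\[
\mathcal C_e=\operatorname{coker}\bigl(\Theta:\cR_{e-1}\otimes_{\Q[z]}\Q[[z]]\to\cR_e\otimes_{\Q[z]}\Q[[z]]\bigr)
\]
therefore has rank $r_e-r_{e-1}$. Writing $\m=(z_1,\dots,z_m)$, its Hilbert--Samuel function is
\[
\dim_\Q\mathcal C_e/\m^N\mathcal C_e=(r_e-r_{e-1})\frac{N^m}{m!}+O_e(N^{m-1}).
\]

\paragraph{The auxiliary polynomial.}
Fix an integer $M$ with $M\log(1/|\alpha|)>2c_1c_2$. Then fix $e\geq1$ with $(r_e-r_{e-1})M^m<r_e$. There are $r_e$ monomials in $t$ which are independent in $\cR_e$ over $\Q[z]$. So the polynomials of degree at most $D$ in $z$ span a subspace of $\cR_e$ of dimension at least $r_eD^m/m!$. For some large $D\geq e$, this exceeds the dimension of $\mathcal C_e/\m^{MD}\mathcal C_e$.

We obtain a polynomial $\Pi\in\Z[z,t]\setminus\p$, homogeneous of degree $e$ in $t$ and of degree at most $D$ in $z$, such that
\[
\Pi=\Theta\,\Pi_1+\Pi_2+\Pi_3,\qquad
\Pi_1\in\Q[z,t]_{e-1},\quad\Pi_2\in\p_e,\quad\Pi_3\in\m^{MD}\Q[[z]][t]_e .
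\]
Here we have made $\Pi_1$ and $\Pi_2$ polynomial by truncating their coefficients with respect to generators modulo $\m^{MD}$. The identity then shows that the coefficients of $\Pi_3$ converge on our closed polydisc. By \eqref{eq:relations}, for most $n$,
\[
0<|\Pi(\alpha^{(n)},\tau_n)|=|\Pi_3(\alpha^{(n)},\tau_n)|=O\bigl(|\alpha|^{MDk^n}\bigr).
\]
On the other hand, $\Pi(\alpha^{(n)},\tau_n)$ is the value at $\alpha$ of $\Pi(z^{k^n},s_n(z))$. This integer polynomial has size at most $2c_2Dk^n+O(1)$. Lemma \ref{lem:liouville} gives
\[
MDk^n\log(1/|\alpha|)\leq2c_1c_2Dk^n+O(1)
\]
for infinitely many $n$, contrary to the choice of $M$. \qed

\subsubsection{Proof of Lemma \ref{lem:periodic}}\label{sss:periodic}

Write $Q$ as in Lemma \ref{lem:cosets}. Put $t=z^\ell$ and $\kappa=\Q(t)$. We give $\kappa$ the $\Phi_c(t)$-adic absolute value, for which the endomorphism $\sigma:t\mapsto t^k$ is an isometry. Choose a complement $\Gamma\simeq\Z^{m-1}$ of $\Z\ell$ in $\Z^m$. Then $F$ is the fraction field of the group ring $\kappa[\Gamma]$, and the corresponding Gauss norm $\|\cdot\|$ is the absolute value attached to $v_Q$. We must show that $\|A_n\|$ is bounded.

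Since $\ell$ has entries of both signs, there is a linear form $\omega:\Z^m\to\R$ with positive coefficients whose kernel is exactly $\Z\ell$. We call $\omega(\gamma)$ the \emph{weight} of $z^\gamma$. Consider the field of series $\sum_{\gamma\in\Gamma}c_\gamma z^\gamma$, with $c_\gamma\in\kappa$, which have finitely many terms below any given weight. It contains $F$ and $\Q[[z]]$. In this field, a power series has only terms of nonnegative weight. Its coefficients lie in $\Q[t,t^{-1}]$, and so they have absolute value at most $1$.

Write $A=B/a$, where $B\in M_d(\kappa[\Gamma])$ and $a\in\kappa[\Gamma]$ is the sum of $1$ and terms of positive weight. Then $\|a\|\geq1$ and $\|B_n\|=\|a\|^n\|A_n\|$. Put $\eta=\prod_{i\geq0}\ph^i(a)$ and $G=\eta Y=\sum G_\gamma z^\gamma$, so that $G=B_n\ph^n(G)$.

For $j\in\{0,\dots,k^n-1\}^{m-1}\subset\Gamma$, extracting the exponents congruent to $j$ modulo $k^n$ gives
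\begin{equation}\label{eq:extract}
\sum_\gamma G_{k^n\gamma+j}\,z^\gamma=B_{n,j}\cdot\sum_\gamma\sigma^n(G_\gamma)z^\gamma,
\qquad\text{where }B_{n,j}=\sum_\gamma(B_n)_{k^n\gamma+j}\,z^\gamma .
\end{equation}
The exponents occurring in $B_n$ are $O(k^n)$. Hence all the $B_{n,j}$ are supported in one finite set $\Xi\subset\Gamma$.

The $\kappa$-linear map $w\mapsto wG$ is injective on the finite-dimensional space of rows supported in $\Xi$. So there are a finite set $\Xi'\subset\Gamma$ and a matrix $L$ over $\kappa$ which recovers $w$ from the coefficients of $wG$ indexed by $\Xi'$. The matrix $\sigma^n(L)$ does the same with $\sum\sigma^n(G_\gamma)z^\gamma$ in place of $G$, and it has the same norm as $L$. Applying it to the rows of \eqref{eq:extract}, we find a constant $c_3$ such that
\[
\|B_n\|\leq\|L\|\max_{\omega(\gamma)\leq c_3k^n}\|G_\gamma\|\qquad\text{for all }n.
\]
In weights up to $c_3k^n$, only the first $n+c_4$ factors of $\eta$ contribute, for a constant $c_4$. The maximum is therefore at most $\|a\|^{n+c_4}$. It follows that $\|A_n\|\leq\|L\|\,\|a\|^{c_4}$. \qed

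\subsection{Growth of the coefficients and the Fatou lemma}

\subsubsection{Proof of Theorem \ref{th:growth}}

Assume first that $f$ converges on $\D_p$. Let $(Y,A)$ be its companion system, and take $P$ and $h$ as in \eqref{eq:prepare} for $S=\{p\}$. By Theorem \ref{th:reg}, the iterates of $e_1$ for the system $(hY,PA)$ span a finite-dimensional space $U$. Choose $N_0$ such that $u\in U$ is determined by the coefficients of $u\cdot hY$ indexed by $[0,N_0)^m$. Let $\|u\|'$ be the largest $p$-adic absolute value of these coefficients.

Each of $\|\cdot\|'$ and $\|\cdot\|_p$ is, on $U$, the maximum of the absolute values of finitely many rational linear forms with no common nontrivial zero. The two norms are therefore equivalent. Compare them on the rows $\Lambda_{n,j}(e_1(PA)_n)$ and take the maximum over $j$. Multiplication by the unit $h$ does not change $\mu_p$, and $\|P\|_p=1$. So Lemma \ref{lem:poles} gives
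\[
\|e_1A_n\|_p\asymp\mu_p(N_0k^n).
\]
As $e_{i+1}A_n=\ph(e_iA_{n-1})$, we have $\|A_n\|_p=\max_{0\leq i<d}\|e_1A_{n-i}\|_p$ for $n\geq d$. Since $\mu_p$ is nondecreasing, it follows that $\|A_n\|_p\asymp\mu_p(N_0k^n)$.

To prove (1), it remains to show that $\|A_n\|_p\asymp\lambda_p^n$. Choose $c\in\C_p$ with $|c|=\lambda_p$. Put $\Delta=\operatorname{diag}(1,c,\dots,c^{d-1})$ and $A'=c^{-1}\Delta A\Delta^{-1}$. This is the companion matrix with first row $(-a_i/(a_0c^i))_i$. Its entries have norm at most $1$, and some entry of its first row has norm $1$. Let $s$ be the position of the last such entry. The reduction of $A'$ is block lower triangular, with an invertible upper left block of size $s$. The same is then true of the reduction of $A'_n$. Hence $\|A'_n\|_p=1$ for all $n$, which proves (1).

Now let $m=1$ and $\rho<1$. By Lemma \ref{lem:dumas}, $f$ is meromorphic on $\D_p$. By Weierstrass division, $f=r+f_1$, where $f_1$ has radius of convergence greater than $\rho$, and $r\in\C_p(z)$ is a nonzero proper fraction whose poles all have absolute value $\rho$. In particular $\rho=|c|$ for some $c\in\C_p^\times$. The coefficients of $r(cz)$ satisfy a linear recurrence, of order $s$ say, with integral coefficients of which the first and last are units. So the maximum of the absolute values of $s$ consecutive terms is a nonzero constant. This proves (2). \qed

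\begin{cor}
Let $m=1$, and let $D_N$ be the least common denominator of the first $N$ coefficients of a Mahler series. Then $D_N\asymp C^NN^\sigma$, where $C$ and $k^\sigma$ are real roots of positive integers. In particular, $D_N=N^{o(1)}$ implies that $D_N$ is bounded.
\end{cor}

\begin{proof}
We have $D_N=\prod_p\max(1,\mu_p(N))$. By \eqref{eq:rec}, only finitely many primes contribute, and Theorem \ref{th:growth} applies to each of them.
\end{proof}

\subsubsection{Proof of Theorem \ref{th:fatou}}

We may assume that $f\neq0$. Let $(Y,A)$ be its companion system, and let $S$ be the set of all primes. The polynomial $P$ of \eqref{eq:prepare} lies in $\Z[z]$, and Theorem \ref{th:reg} shows that $hf$ is regular. This is (1).

Let $m=1$. Consider the nonzero ideal
\[
I=\Bigl\{a\in\Z[z]:af\in\textstyle\sum_{i\geq1}\Z[z]\,\ph^i(f)\Bigr\},
\]
and the multiplicative set $\Sigma$ of polynomials whose lowest nonzero coefficient is $1$. We must show that $I$ meets $\Sigma$. If it does not, it lies in a prime ideal disjoint from $\Sigma$. The maximal ideals of $\Z[z]$ meet $\Sigma$, and so do $(z)$ and the ideals $(Q)$ with $Q(0)=\pm1$. Two cases remain.

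Suppose that $I\subset(p)$. Normalize the minimal equation so that the coefficients of all the $a_i$ have no common factor. Theorem \ref{th:growth} gives $\lambda_p=1$, and hence $\|a_0\|_p=1$. This contradicts $a_0\in I$.

Suppose that $I\subset(Q)$, where $Q$ is an $S$-small divisor. It is wandering, so Lemma \ref{lem:wandering} gives $v_Q(e_1A_n)\geq0$ for some $n\geq1$. Clearing denominators in $f=(e_1A_n)\,\ph^n(Y)$ produces an element of $I$ not divisible by $Q$, again a contradiction. \qed

\medskip

We deduce a counterpart for denominators of the purity theorem that Faverjon and Roques \cite{fr} proved for heights.

\begin{cor}
Let $m=1$, and let $f\in\Z[[z]]$ be a nonzero Mahler series. Every solution in $\Q[[z]]$ of the minimal equation of $f$ has bounded denominators.
\end{cor}

\begin{proof}
By Euclidean division of operators, such a solution satisfies every equation that $f$ satisfies. The equation of Theorem \ref{th:fatou}(2) expresses each coefficient of large index as an integer combination of earlier ones.
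\end{proof}

\begin{rem}
Some transcendence argument is unavoidable, because Theorem \ref{th:fatou}(2) fails over $\Z_p$. Take $k=2$ and $g=\sum z^{2^n}$, and let $f=(g(z)-g(p))/(z-p)\in\Z_p[[z]]$. It lies in the $\ph$-stable space $\Q_p(z)+\Q_p(z)g$, so it satisfies Mahler equations over $\Z_p[z]$. In any of them, the coefficient of $g$ gives $\sum a_i/(z^{2^i}-p)=0$. Hence $a_0(p)=0$, and the lowest coefficient of $a_0$ is not a unit.
\end{rem}

\section{The algorithm for computing integral solutions}\label{s:algo}

Most of this section concerns the case $m=1$. The algorithm has three steps.

\medskip

\emph{Step 1}: express the power series solutions in terms of a reduced system.

\emph{Step 2}: find a finite-dimensional space, stable under the Cartier operators, which accounts for all the integral solutions.

\emph{Step 3}: find the lattice of integral series in this space.

\medskip

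\noindent They are described in \S\S\ref{ss:step1}--\ref{ss:step3}, and their cost is examined in \S\ref{ss:cost}. The case of several variables is treated in \S\ref{ss:several}. From now on, $S$ is the set of all primes.

\subsection{Representation of the objects}\label{ss:repr}

\subsubsection*{Equations and series}

Polynomials are given by the list of all their coefficients, written in binary. The radix $k$ is fixed or written in unary. A Mahler series is given by an equation \eqref{eq:mahler} and by its terms of degree at most $\nu$, where $\nu$ is the order of $a_0$ at the origin. These data determine the series. Indeed, for $n>\nu$, the terms of degree $n+\nu$ in \eqref{eq:mahler} give the homogeneous part of degree $n$ of $f$ in terms of the earlier ones, after division by the initial form of $a_0$.

For $m=1$ we accept, more generally, a system
\begin{equation}\label{eq:input}
aY=B\,\ph(Y),\qquad a\in\Z[z],\quad B\in M_d(\Z[z]),\quad a\det B\neq0.
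\end{equation}
An equation \eqref{eq:mahler} gives such a system through its companion matrix, with no increase in degree. A solution is represented by its truncation $T$, as in Lemma \ref{lem:dumas}. The output is a basis of the group of solutions in $\Z[[z]]^d$. Testing a given solution is then a membership test in this group.

\begin{rem}
Inspecting the coefficients one by one cannot give a polynomial algorithm. Let $s(n)$ be the sum of the binary digits of $n$. The series $\sum_n\binom{s(n)}iz^n$, for $0\leq i\leq r$, satisfy a system of degree $1$ with $k=2$. If the last of them is divided by $2$, the first nonintegral coefficient has index $2^r-1$.
\end{rem}

\subsubsection*{Linear algebra}

We use the following deterministic polynomial-time procedures:
\begin{itemize}
\item linear algebra over $\Q$ and over $\Q(z)$;
\item Hermite normal forms and linear systems over $\Z$ \cite{kb};
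\item factorization in $\Q[z]$ \cite{lll};
\item computation of the radical of a finite-dimensional $\Q$-algebra, and of the simple factors of its semisimple quotient \cite{friedl}.
\end{itemize}
We also use the following form of Sch\"utzenberger's minimization procedure \cite{br}.

\begin{lemma}\label{lem:stable}
Let $W\subset W^+$ be finite-dimensional $\Q$-vector spaces, and let $\psi_j:W\to W^+$ be linear maps. The largest subspace of $W$ which every $\psi_j$ maps into itself can be computed in polynomial time.
\end{lemma}

\begin{proof}
Choose a projection $\pi$ onto $W$. The subspace is the common kernel of the maps $(1-\pi)\psi_j\circ w$, where $w$ runs over the words in the $\pi\psi_i$. We build a basis of the span of their coordinate forms. Start with the empty word, compose each retained form with each $\pi\psi_i$, and retain the result if it is independent of the previous ones. At most $\dim W$ forms are retained. Each comes from a word of length at most $\dim W$, and so it has polynomial size.
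\end{proof}

\subsection{Step 1: From the equation to a reduced system}\label{ss:step1}

By Lemma \ref{lem:dumas}, the truncations $T$ of the power series solutions of \eqref{eq:input} are cut out by explicit linear conditions. We compute a basis $Y^1,\dots,Y^s$ of these solutions, and stop if $s=0$. Otherwise we stack them into one solution of a block diagonal system, and apply Lemma \ref{lem:dumas} to it. This gives a column $Z^+=\binom Z1$ with
\[
\tilde aZ^+=B^+\ph(Z^+),\qquad\det B^+\neq0.
\]
The entries of all the $Y^i$ are explicit polynomial combinations of those of $Z^+$.

The $F$-linear relations among the entries of $Z^+$ are the same as those among the entries of $G=\eta Z^+$. We compute them by Lemmas \ref{lem:becker} and \ref{lem:stable}. From them we obtain a maximal independent subcolumn $Z'=JZ^+$, where $J$ is a coordinate projection, and a matrix $K$ over $F$ with $Z^+=KZ'$. Let $z^Nc$, with $c(0)\neq0$, be a common denominator of $K$. Then
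\[
X=\frac{Z'}c,\qquad A=\frac{\ph(c)}{c\,\tilde a}\,JB^+\ph(K)
\]
form a reduced system, and $z^NZ^+=(z^NcK)X$. By Lemma \ref{lem:dumas}, $X$ converges $p$-adically near $0$ for every $p$.

\subsection{Step 2: Computation of a stable space}\label{ss:step2}

We factor the denominator of $A$ and compute the polynomial $P$ of \eqref{eq:prepare}. We replace $(X,A)$ by the $S$-prepared system $(hX,PA)$ and keep the same letters. For $x\in\Q^s$, put $Y(x)=\sum x_lY^l$. We now know polynomial rows $u_1(x),\dots,u_d(x)$, linear in $x$, such that
\[
z^Nh\,Y(x)_i=u_i(x)X .
\]
Since $h$ is a unit of $\Z[[z]]$, the solution $Y(x)$ is integral if and only if all the series $u_i(x)X$ are.

Compute $b$ and $\delta$ as in Theorem \ref{th:reg}, with $\delta$ bounding the degrees of all the $u_i(x)$. Let $b_*$ be the lowest nonzero coefficient of $b$, and put
\[
q=z\prod_i\Res_y\bigl(b(y),\,z-y^{k^i}\bigr),
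\]
where $i$ runs over the positive integers with $k^i\leq\delta\log_2|b_*|$. Let $W$ be the space of rows $u$ over $F$ such that $q^\delta u$ is polynomial, $\deg u\leq\delta$ and $uX\in\Q[[z]]$. Using Lemma \ref{lem:stable}, we compute the largest subspace $U$ of $W$ which is stable under the maps $\psi_j:u\mapsto\Lambda_j(uA)$.

\begin{lemma}\label{lem:contains}
If $u$ is a polynomial row of degree at most $\delta$ and $uX\in\Z[[z]]$, then $u\in U$.
\end{lemma}

\begin{proof}
It suffices to show that all the iterates of $u$ lie in $W$. All $S$-small divisors are wandering, since $m=1$. So, by Theorem \ref{th:reg}, it is enough to prove the following: if $Q_0$ is an $S$-small factor of $b$ and $Q_0^{(i)}$ divides $b$, then $k^i\leq\delta\log_2|b_*|$.

Take $p\mid Q_0(0)$. Then $Q_0$ has a nonzero root $\alpha\in\bar\Q_p$ of positive valuation. As $\alpha$ has degree at most $\delta$, we have $v_p(\alpha)\geq1/\delta$. Since $\alpha^{k^i}$ is a nonzero root of $b$, its valuation is at most $v_p(b_*)\leq\log_2|b_*|$. The claim follows.
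\end{proof}

\subsection{Step 3: Computation of the lattice}\label{ss:step3}

We now compute $L=\{u\in U:uX\in\Z[[z]]\}$. We build lattices by applying the operators repeatedly, with a bound on the number of rounds fixed in advance. This technique appears in \cite{bbr} for matrix groups, in \cite{cl} for Frobenius modules and in \cite{bcsw} for weighted automata. Here $L$ need not span $U$, so its span has to be found as well.

\subsubsection{Iterating the operators}

\begin{lemma}\label{lem:order}
Let $\psi_0,\dots,\psi_{k-1}\in M_r(\Q)$. Let $\cO_n$ be the $\Z$-span of their products of length at most $n$, and let $\cO=\bigcup\cO_n$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\cO$ is a finitely generated $\Z$-module;
\item every element of $\cO$ has integer trace.
\end{enumerate}
In polynomial time, one can test these conditions and, if they hold, compute a basis of $\cO$.
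\end{lemma}

\begin{proof}
Under (a), the elements of $\cO$ are integral over $\Z$, which gives (b).

Let $\cA=\Q\cO$. Its radical $\mathfrak r$ is the kernel of the form $(x,y)\mapsto\tr(xy)$, and $\mathfrak r^r=0$. As in Lemma \ref{lem:stable}, we compute words $w_i$ of length at most $r^2$ which give a basis of $\cA/\mathfrak r$. Put $\Delta=\det(\tr(w_iw_j))$, a nonzero rational number of polynomial size.

Assume (b). Then $\Delta$ is an integer. The image of $\cO$ in $\cA/\mathfrak r$ lies between the lattice spanned by the $w_i$ and its dual, and the index of the first in the second is $|\Delta|$. Hence $\cO_n$ and $\cO_{n+1}$ have the same image for some $n\leq r^2+\log_2|\Delta|$. So every word $w$ of length $n+1$ is congruent modulo $\mathfrak r$ to some $x_w\in\cO_n$. A product of $r$ differences $w-x_w$ is zero. Expanding it, we see that every word of length $r(n+1)$ is an integer combination of shorter words. Therefore
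\[
\cO=\cO_{n_*},\qquad n_*=r\bigl(r^2+1+\lceil\log_2|\Delta|\rceil\bigr),
\]
which proves (a).

The test consists in checking that $\Delta\in\Z$ and $\cO_{n_*}=\cO_{n_*+1}$. We compute the modules $\cO_{n+1}=\cO_n+\sum_j\psi_j\cO_n$ in Hermite normal form. The words of length at most $n_*+1$ have entries, and a common denominator, of polynomial size. So all these normal forms have polynomial size.
\end{proof}

\subsubsection{The span of the integral series}

Let $\cO$ and $\cA$ be the ring and the algebra generated by the $\psi_j$ acting on $U$, and let $r=\dim U$. If $r=0$ there is nothing to do. We call a finite-dimensional $\cA$-module \emph{bounded} if the action of the $\psi_j$ on it satisfies the conditions of Lemma \ref{lem:order}. Condition (a) passes to subquotients, and condition (b) passes to extensions. So a module is bounded if and only if its composition factors are.

We compute the simple factors of $\cA/\mathfrak r$ and test each of them, viewed as a left module, for boundedness. Let $\mathfrak a$ be the annihilator in $\cA$ of the sum of the bounded factors. A simple module is bounded exactly when $\mathfrak a$ kills it. Hence
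\[
U_b=\{u\in U:\mathfrak a^ru=0\}
\]
is the largest bounded submodule of $U$.

The group $L$ is stable under the $\psi_j$. It is finitely generated, since $u\in U$ is determined by finitely many coefficients of $uX$. Thus $\Q L$ is bounded, and $L\subset U_b$. Let $\varepsilon(u)$ be the constant term of $uX$. The coefficients of $uX$ are the numbers $\varepsilon(wu)$, where $w$ runs over the words in the $\psi_j$. Let $(o_l)$ be a basis of the image of $\cO$ in $\operatorname{End}(U_b)$, computed by Lemma \ref{lem:order}. Then
\[
L=\{u\in U_b:\varepsilon(o_lu)\in\Z\text{ for all }l\},
\]
and we obtain a basis of $L$ by linear algebra over $\Z$.

By Lemma \ref{lem:contains}, the solution $Y(x)$ is integral if and only if $u_i(x)\in L$ for all $i$. The map $x\mapsto(u_i(x))_i$ is injective, so these $x$ form a finitely generated group. We compute a basis of it and return the corresponding solutions.

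\subsection{Study of the complexity}\label{ss:cost}

The algorithm is a fixed sequence of stages, each making polynomially many calls to the procedures of \S\ref{ss:repr} and to Lemma \ref{lem:order}. It is enough to check that the data passed from one stage to the next have polynomial size.

In Step 1, the relations are computed in degree at most $\deg B^+$. The matrix $K$ has polynomial size by Cramer's rule, and $\ph$ is applied only once in forming $A$.

In Step 2, the polynomial $q$ has polynomial degree and size, because the exponents $k^i$ are at most $\delta\log_2|b_*|$. The condition $uX\in\Q[[z]]$ and the form $\varepsilon$ involve only the first $\delta\deg q+1$ coefficients of $X$. These are obtained from the linear recurrence \eqref{eq:rec} and from the truncated product defining $h$. For each $n$, the coefficients of index at most $n$ have size polynomial in $n$ and in the input. Finally, to apply $\Lambda_j$ to a fraction with denominator $t$, one rewrites it with denominator $\Res_y(t(y),z^k-y^k)$, which is a polynomial in $z^k$. This gives the matrices of the $\psi_j$ in polynomial time.

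In Step 3, a basis of each power $\mathfrak a^i$, for $i\leq r$, is selected among the products of $i$ elements of a basis of $\mathfrak a$. It therefore has polynomial size. The rest is covered by Lemma \ref{lem:order}.

This proves Theorem \ref{th:algo} for $m=1$.

\subsection{The case of several variables}\label{ss:several}

Let $m$ be arbitrary, and let $f$ be a Mahler series given as in \S\ref{ss:repr}. Consider quadruples $(P,B,G_0,u)$ where
\[
P\in\Z[z],\quad P(0)=1,\qquad B\in M_r(\Z[z]),\qquad G_0\in\Z^r,\quad G_0=B(0)G_0,
\]
and $u$ is a row in $\Z^r$. Such a quadruple defines $h=\prod_n\ph^n(P)$ and $G=\lim B_nG_0$, which is the unique solution of $G=B\,\ph(G)$ with constant term $G_0$. The series $uG/h$ lies in $\Z[[z]]$. We call the quadruple a \emph{certificate} for $f$ if $f=uG/h$.

\emph{If $f$ is integral, it has a certificate.} Take $P$ from Theorem \ref{th:fatou}(1), and let $V$ be the finite-dimensional space spanned by the $\Lambda_{n,j}(hf)$. The group $V\cap\Z[[z]]$ is free of finite rank, contains $hf$, and is stable under the $\Lambda_j$. Let $G$ be a basis of it, written as a column. The identity $G=\sum_jz^j\ph(\Lambda_jG)$ provides the matrix $B$.

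\emph{One can decide whether a quadruple is a certificate.} We must check that $uG/h$ has the prescribed initial terms, which is a finite computation, and that it satisfies \eqref{eq:mahler}. Put $P_i=P\,\ph(P)\cdots\ph^{i-1}(P)$. We have $\ph^i(h)=h/P_i$ and $\ph^i(G)=\ph^i(B_{d-i})\,\ph^d(G)$. So the equation reads
\[
w\,\ph^d(G)=0,\qquad\text{where }w=\sum_{i=0}^da_iP_i\,u\,\ph^i(B_{d-i}).
\]
This holds if and only if $\Lambda_{d,j}(w)\,G=0$ for all $j$, which is decided by Lemma \ref{lem:becker}(2).

We now run two searches in parallel. The first computes the coefficients of $f$ and stops at a nonintegral one. The second enumerates quadruples and stops at a certificate. Exactly one of them stops, and this completes the proof of Theorem \ref{th:algo}.

\end{document}
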